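\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\git}{/\!\!/}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\nar}{\mathrm{nar}}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}

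\title{\bf Cluster algebras and quantum cohomology rings: quivers with oriented cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
He and Zhang embedded the $A_n$-type cluster algebra into the equivariant quantum cohomology ring of a flag variety, extended by a variable $t$. They conjectured the same for the critical locus of any quiver with potential. Zhang and Zhou proved a quasimap version for acyclic quivers. We prove the quasimap version for quivers with oriented cycles, with no restriction on the mutation type, whenever the critical locus is cut out transversally by the relations of the potential in the variety of an acyclic subquiver. We also identify the classical limit of every cluster variable. For an arbitrary quiver, we embed the cluster algebra using the operators of quantum multiplication on narrow cohomology, whenever this cohomology is nonzero. Two counterexamples show that the conjecture is false in its original form.
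\end{abstract}

\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}
\subsection{Overview}
Let $\bQ$ be a quiver with gauge and frozen nodes and with a potential $W$. A dimension vector $\mathbf r$ and a stability condition $\theta$ determine a quiver variety $X$ and the critical locus $Z=\{dW=0\}\subset X$. Both carry tautological bundles $S_u$ and an action of the torus $S$ of the frozen nodes. Building on ideas of Benini, Park and Zhao \cite{BPZ}, He and Zhang conjectured that, for smooth $Z$, the cluster algebra $\mathscr A_\bQ$ embeds into $QH_S^*(Z)[t]$, with cluster variables going to Chern polynomials \cite[Conjecture 1.2]{HZ}. They proved this for the $A_n$-type quiver, where $Z$ is a flag variety \cite[Theorem 1.3]{HZ}, and announced the $D$-type case.

The most general earlier result that we know is due to Zhang and Zhou \cite{ZZ}. For a quiver without oriented cycles, so that $W=0$ and $Z=X$, they embed $\mathscr A_\bQ$ using quasimap quantum cohomology and quantum Chern polynomials. For flag varieties this recovers the theorem of He and Zhang. An acyclic cluster algebra is generated by the initial variables and their first mutations \cite{BFZ}, so it suffices to verify one exchange relation at each node. When there are oriented cycles these relations do not suffice, and one has to control cluster variables at every distance from the initial seed. The purpose of this paper is to do so.

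\subsection{Cluster algebra conjecture for critical loci}
We call a set $C$ of arrows a \emph{geometric cut} if each term of $W$ contains exactly one arrow of $C$, the quiver $\bQ\setminus C$ is acyclic, and the arrows of $C$ vanish on $Z$. Then $Z$ is the transversal zero locus of a section $s$ of a vector bundle on the variety of $\bQ\setminus C$. Acyclic quivers have the geometric cut $C=\emptyset$, and the varieties in the $A_n$ mutation class are described by geometric cuts in \cite[\S2.6]{HZ}. We assume neither that $Z$ is Fano or compact, nor that the bundle is convex.

From now on $QH_S^*$ denotes quasimap quantum cohomology, and $\widehat c_t(S_u)$ denotes the quantum Chern polynomial. As in \cite{HZ}, the K\"ahler variables are written as $q_v=\pm\prod_u\xi_u^{b_{uv}}$. We arrange that they are independent, by adding frozen nodes of rank zero if necessary; see Section \ref{sec:qh}.

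\begin{thm}\label{thm:Z}
Suppose that there is a geometric cut and that $Z\neq\emptyset$.
\begin{enumerate}
\item There is an injective $\Q$-algebra homomorphism
\[
\psi:\mathscr A_\bQ\to QH_S^*(Z)[t],\qquad \psi(x_u)=\xi_u\,\widehat c_t(S_u).
\]
\item For each cluster variable $x$ there is $m\in\Z^{Q_0}$ such that, with $S_x=\sum_um_u[S_u]$,
\[
\psi(x)=\xi^m\big(c_t(S_x)+\text{terms of positive order}\big).
\]
Suppose that $W$ is nondegenerate and that $x$ sits at the node $v$ of some seed. Then the nilpotent critical locus of that seed is isomorphic to $Z$, and $S_x$ is the class of its tautological bundle at $v$.
\item If the affine scheme $\{s=0\}$ is a complete intersection, then $QH_S^*(Z)$ is isomorphic to the Gromov--Witten quantum cohomology of $Z$ at a point $\tau$ of positive order. The isomorphism is the identity in the classical limit.
\end{enumerate}
\end{thm}

The main assertion is (1). Part (3) follows from the wall-crossing theorem of Y.~Zhou \cite{Zh}.

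Theorem \ref{thm:Z} allows quantum corrections, and it assumes more than the smoothness of $Z$. Both changes to the conjecture are necessary. Without corrections it fails for the del Pezzo surface of degree six (Example \ref{ex:dP}). For a general potential with smooth projective $Z$, it can fail in a way that no correction repairs (Example \ref{ex:bad}).

\subsection{Cluster algebra conjecture for an arbitrary quiver}
There is also a statement that requires neither a cut nor a smooth critical locus. The \emph{narrow cohomology} $H_\nar\subset H_S^*(X)$ consists of the classes supported on the nilpotent locus (Definition \ref{dfn:nar}). Let $\overline{QH}{}_S^*(X)$ be the algebra of operators by which $QH_S^*(X)$ acts on narrow classes. For an acyclic quiver this is $QH_S^*(X)$ itself.

\begin{thm}\label{thm:X}
Let $\bQ$ be any quiver without loops and $2$-cycles, with any dimension vector and any generic stability condition. Then $x_u\mapsto\xi_u\widehat c_t(S_u)$ extends to a $\Q$-algebra homomorphism $\mathscr A_\bQ\to\overline{QH}{}_S^*(X)[t]$. It is injective whenever $H_\nar\neq0$.
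\end{thm}

Both theorems rest on an algebraic result, Theorem \ref{thm:poly}. The following consequence shows its nature.

\begin{thm}\label{thm:res}
Let $R$ be a commutative $\Q(\xi)$-algebra, and let $B_u(t)\in R[t]$, $u\in Q_0$, have leading coefficients $\xi_u$. Substitute $x_u=B_u(t)$, and suppose that the first mutations $x_v'$ become polynomials. Let $C$ be any set of arrows meeting every oriented cycle. Then for every cluster variable $x$,
\[
\prod_{(u\to u')\in C}\Res(B_u,B_{u'})\cdot x(B(t))\in R[t].
\]
\end{thm}

\subsection{Future directions}
Two questions are not settled here. First, suppose that $W$ is nondegenerate but no seed has a geometric cut. We do not know whether the cluster variables act polynomially on all of the vanishing cohomology of the nilpotent critical locus. Second, Theorem \ref{thm:Z}(2) identifies classical limits. We do not compare the quantum corrections with those defined by the mutated quiver.

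\subsection{Outline of the paper}
Section \ref{sec:quivers} recalls cluster algebras and quiver varieties. Section \ref{sec:conj} recalls quantum cohomology and gives the examples. In Section \ref{sec:poly} we construct a module over the ring of tautological classes, show that it is invariant under mutations, and deduce that all cluster variables act on it polynomially. In Section \ref{sec:proof} we map this module to quantum cohomology and prove Theorems \ref{thm:Z} and \ref{thm:X}.

\section{Quivers, cluster algebras and quiver varieties}\label{sec:quivers}
\subsection{Cluster algebras}
Let $\bQ$ be a finite quiver without loops and $2$-cycles. Its set of nodes $Q_0$ is divided into gauge and frozen nodes. Let $a_{uv}$ be the number of arrows $u\to v$, and put $b_{uv}=a_{uv}-a_{vu}$. The mutation at a gauge node $v$ reverses the arrows at $v$ and sets
\[
b'_{uu'}=b_{uu'}+a_{uv}a_{vu'}-a_{u'v}a_{vu}\quad(u,u'\neq v),\qquad
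x_vx_v'=\prod_ux_u^{a_{vu}}+\prod_ux_u^{a_{uv}}.
\]
We keep the arrows between frozen nodes. The cluster algebra $\mathscr A_\bQ$ is the $\Q$-algebra generated by the variables of all seeds. Frozen variables are included but are not inverted. By the Laurent phenomenon \cite{FZ}, its elements are Laurent polynomials in each cluster.

\subsection{Quiver varieties}
Fix $\mathbf r\in\Z_{\geq0}^{Q_0}$, and put $N_f(v)=\sum_ua_{vu}r_u$ and $N_a(v)=\sum_ua_{uv}r_u$. Let
\[
V=\bigoplus_{u\to u'}\Hom(\C^{r_u},\C^{r_{u'}}),\qquad G=\prod_{v\text{ gauge}}GL(r_v),\qquad S=\prod_{u\text{ frozen}}(\C^*)^{r_u}.
\]
A stability condition is a real vector $\theta$ indexed by the gauge nodes. A representation is stable if $\theta\cdot\dim$ is negative on its nonzero subrepresentations supported on gauge nodes, and positive on its nonzero quotients supported on gauge nodes. We take $\theta$ generic. After a perturbation inside its chamber, the $\theta_v$ are linearly independent over $\Q$. The variety $X=V^{s}/G$ is smooth and is projective over $V\git G$.

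A potential is a linear combination $W$ of oriented cycles. Its trace is an $S$-invariant function on $X$, also written $W$, with critical locus $Z$.

Suppose that $C$ is a geometric cut and $Z\ne\emptyset$. Write $V=V_0\oplus E^\vee$, where $E^\vee$ is the sum over the arrows of $C$. Then $W(x,p)=\langle p,s(x)\rangle$ for an equivariant map $s:V_0\to E$, whose components are linear combinations of paths. Let $Y=V_0^s/G$. The total space of $E^\vee$ over $Y$ is open in $X$, and there $Z$ is given by $s=0$ and $p\circ ds=0$. Since $p=0$ on $Z$, the section $s$ is transversal on $Y$, and its zero locus is $Z$. We record two consequences.

First, every nonzero summand of $E$ contains a nonzero component of $s$. So each arrow of $C$ between nodes of positive rank is opposite to a path in $\bQ\setminus C$.

Second, since $\bQ\setminus C$ is acyclic, a one-parameter subgroup of $G\times S$ contracts $V_0$. Hence a one-parameter subgroup of $S$ contracts $V_0\git G$, over which $Z$ is projective. By the Bia{\l}ynicki-Birula decomposition, $H_S^*(Z)$ is free over $H_S^*(pt)$.

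\begin{dfn}\label{dfn:nar}
For any quiver, let $X^\nil\subset X$ be the zero locus of all $G\times S$-invariant polynomials without constant term. The narrow cohomology $H_\nar$ is the image of the cohomology with supports $H^*_{S,X^\nil}(X)$ in $H_S^*(X)$.
\end{dfn}

If no path of positive length has both ends frozen, then $X^\nil$ is the compact core of $X$, and this is the equivariant form of Shoemaker's narrow cohomology \cite{Sh}.

\subsection{Quiver mutations of critical loci}
Mutate potentials as in \cite{DWZ}, and call $W$ nondegenerate if no sequence of mutations produces a $2$-cycle through a gauge node. A mutated potential is in general a formal series, so we consider its \emph{nilpotent} stable critical points, with the reduced structure. When there is a geometric cut, all points of $Z$ are nilpotent.

Write $S_{\rm in}=\bigoplus_{u\to v}S_u$ and $S_{\rm out}=\bigoplus_{v\to u}S_u$. The mutation at $v$ sets $\theta'_v=-\theta_v$ and, for $u\ne v$,
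\begin{equation}\label{eq:theta}
\begin{aligned}
\theta'_u&=\theta_u+a_{vu}\theta_v,& [S'_v]&=[S_{\rm out}]-[S_v] &&\text{if }\theta_v>0,\\
\theta'_u&=\theta_u+a_{uv}\theta_v,& [S'_v]&=[S_{\rm in}]-[S_v] &&\text{if }\theta_v<0.
\end{aligned}
\end{equation}
Taking ranks gives the new dimension vector. This agrees with the rule in \cite{HZ} when $\theta_v$ has the sign of $N_f(v)-N_a(v)$. The next lemma is the mutation of representations of \cite[\S10]{DWZ}, applied in families.

\begin{lem}\label{lem:reflect}
The nilpotent critical loci before and after the mutation are $S$-equivariantly isomorphic. The tautological bundles at $u\ne v$ agree, and those at $v$ satisfy \eqref{eq:theta}.
\end{lem}
\begin{proof}
Let $\theta_v>0$; the other case is dual. Denote the maps at $v$ by $\alpha:S_{\rm in}\to S_v$ and $\beta:S_v\to S_{\rm out}$. Before reduction, the mutated quiver has maps $\mu:S_{\rm in}\to S_{\rm out}$, $\beta^*:S_{\rm out}\to S_v'$ and $\alpha^*:S'_v\to S_{\rm in}$. Its potential is $[W]+\tr(\mu\alpha^*\beta^*)$, where $[W]$ is $W$ with $\beta\alpha$ replaced by $\mu$. Put $\gamma=\partial[W]/\partial\mu$.

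Stability forces $\beta$ to be injective and $\beta^*$ to be surjective. The critical equations that differ on the two sides are
\[
\gamma\beta=0,\ \ \alpha\gamma=0\qquad\text{and}\qquad\beta^*\mu=0,\ \ \mu\alpha^*=0,\ \ \alpha^*\beta^*=-\gamma.
\]
Their solutions correspond through $\mu=\beta\alpha$ and the exact sequence $0\to S_v\to S_{\rm out}\to S_v'\to0$. Nilpotency is preserved, because $\gamma$ is a combination of paths of positive length.

On either side, subspaces $(U_u)_{u\ne v}$ extend to a subrepresentation exactly when they are invariant under $\mu$ and under the arrows not meeting $v$. Among the extensions, $\theta$ is maximized by $U_v=\beta^{-1}U_{\rm out}$, and $\theta'$ by $U'_v=\beta^*U_{\rm out}$. Since $\dim U_v+\dim U_v'=\dim U_{\rm out}$, the two maxima differ only by a linear function of the frozen dimensions. Applying this to subrepresentations with zero frozen part and with full frozen part shows that the two stability conditions agree.

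Finally, reduction consists of a formal change of arrows and the removal of a nondegenerate quadratic summand \cite[Theorem 4.6]{DWZ}. Neither step changes the nilpotent critical locus or its bundles.
\end{proof}

\section{Quantum cohomology and the cluster algebra conjecture}\label{sec:conj}
\subsection{Quasimap quantum cohomology}\label{sec:qh}
We treat the targets $Z$ and $X$ together, and write $T$ for either. For $T=X$ we put $C=\emptyset$, $V_0=V$ and $E=0$, whether or not $\bQ$ is acyclic.

For a gauge node $v$ let $b_v=(b_{uv})_u\in\Z^{Q_0}$. Let $N_C(v)$ be the sum, over the arrows of $C$ at $v$, of the rank at the other end. Set
\begin{equation}\label{eq:q}
q_v=(-1)^{N_f(v)+r_v+N_C(v)}\,\xi^{b_v}.
\end{equation}
To substitute this into power series, we assume that the $b_v$ are linearly independent. This holds for the $A_n$-type quiver of \cite{HZ}. It can always be arranged by adding principal coefficients as frozen nodes of rank zero, which changes neither $X$ nor $Z$.

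Choose an injective homomorphism $\nu:\Z^{Q_0}\to\mathbb R$ with $\nu(b_v)=\theta_v$, and call $\nu(m)$ the \emph{order} of $\xi^m$. For a vector space $H$, let $H_\Lambda$ be the space of series $\sum h_m\xi^m$, $h_m\in H$, with finitely many terms below each order. Then $\Lambda=\Q_\Lambda$ is a field containing $\Q(\xi)$.

A quasimap to $T$ \cite{CKM} consists of bundles $S_v$ on a nodal marked curve and a section of the associated bundle $\mathcal V_0$ that satisfies $s=0$. The frozen bundles are trivial. The section must be stable outside finitely many smooth unmarked points. The degree is $d=(-\deg S_v)_v$. An effective degree pairs nonnegatively with all stability conditions near $\theta$. So series in $q^d$ over effective $d$ make sense over $\Lambda$, and $q^d$ has positive order for effective $d\neq0$.

We use $(0+)$-stability. Evaluation maps at markings are then proper. Relative to the smooth stack of curves with bundles, the derived space of sections has tangent complex $R\pi_*[\mathcal V_0\xrightarrow{ds}\mathcal E]$. It has amplitude $[0,1]$, because $ds$ is generically surjective on each component. This gives the virtual classes \cite{CKM,STV}.

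The ring $QH_S^*(T)$ is $H_S^*(T)_\Lambda$ with the product
\[
\gamma_1*\gamma_2=\sum_dq^d\ev_{3*}\big(\ev_1^*\gamma_1\,\ev_2^*\gamma_2\cap[Q_{0,3}(T,d)]^\vir\big).
\]
Let $QM_d$ be the space of quasimaps from a parametrized $\PP^1$, relative to $\infty$. Thus a chain of rational curves may be attached at $\infty$, and there is one marking, at its end. A class $f\in H^*_{G\times S}(pt)$ can be evaluated on the bundles at $0\in\PP^1$. Its \emph{quantum tautological class} is
\[
\widehat f=\sum_dq^d\ev_*\big(f\cap[QM_d]^\vir\big)=f|_T+\text{terms of positive order}.
\]
The product $*$ is commutative and associative with unit $\widehat1$, and
\begin{equation}\label{eq:mult}
\widehat{fg}=\widehat f*\widehat g.
\end{equation}
See \cite[\S2.2]{ZZ} and \cite[\S6]{Ok}. These standard facts use only the splitting of virtual classes at nodes, so they apply to both targets. For \eqref{eq:mult}, one inserts $f$ and $g$ at different points and degenerates $\PP^1$ so that they lie on two separate tails.

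If $S_u$ has Chern roots $y_{u,i}$, we put $c_t(S_u)=\prod_i(t-y_{u,i})$, and define $\widehat c_t(S_u)$ coefficientwise.

\subsection{Comparison with Gromov--Witten theory}
\begin{prop}\label{prop:GW}
Suppose that $s^{-1}(0)\subset V_0$ is a complete intersection. There are $\tau,\chi\in H_S^*(Z)_\Lambda$, with $\tau$ and $\chi-1$ of positive order, such that $\gamma\mapsto\chi*_\tau\gamma$ is a ring isomorphism from $QH_S^*(Z)$ to the big quantum cohomology $(H_S^*(Z)_\Lambda,*_\tau)$.
\end{prop}
\begin{proof}
Let $F(\mathbf t)$ be the genus zero descendant Gromov--Witten potential. By \cite[\S1.11]{Zh}, whose constructions are $S$-equivariant, the quasimap potential equals $F(\mathbf t+\boldsymbol\mu)$ up to constant and linear terms. Here $\boldsymbol\mu$ is a series of positive order determined by the $I$-function. Hence $(a*b,c)=\partial_a\partial_b\partial_cF(\boldsymbol\mu)$.

Define $\tau(\mathbf t)$ by $(\tau(\mathbf t),a)=\partial_1\partial_aF(\mathbf t)$. The Dijkgraaf--Witten relation \cite{DW} states that $\partial_a\partial_bF(\mathbf t)=(\partial_a\partial_bF)(\tau(\mathbf t))$. Differentiating gives $\partial_a\partial_b\partial_cF=(a*_\tau b,\partial_c\tau)$. The case $c=1$ shows that $\partial_b\tau=b*_\tau\chi$, where $\chi=\partial_1\tau$. At $\mathbf t=\boldsymbol\mu$ we obtain $a*b=\chi*_\tau a*_\tau b$.
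\end{proof}

\subsection{Examples and counterexamples}
\begin{ex}\label{ex:good}
Take three gauge nodes of rank one, with $a$ arrows $1\to2$, $b$ arrows $2\to3$ and $c\ge1$ arrows $3\to1$. Add an arrow from $3$ to a frozen node of rank $N$. Let $a,b\geq c+2$ and $N\geq2$, let all $\theta_v$ be positive, and let $W$ be a general cubic potential. The arrows $3\to1$ form a geometric cut. The variety $Z$ is the product of $\PP^{N-1}$ with an intersection of $c$ divisors of type $(1,1)$ in $\PP^{a-1}\times\PP^{b-1}$, and Proposition \ref{prop:GW} applies.

A nonzero effective degree satisfies $d_1\geq d_2\geq d_3\geq0$, so
\[
\deg q^d=(a-c)(d_1-d_2)+(b-c)(d_2-d_3)+Nd_3\geq2.
\]
By homogeneity, $\tau=0$, $\chi=1$ and $\widehat c_t(S_u)=c_t(S_u)$. Thus $x_u\mapsto\xi_uc_t(S_u)$ embeds $\mathscr A_\bQ$ into polynomials over the ordinary small quantum cohomology. For $(a,b,c)=(4,4,2)$, the gauge subquiver is not mutation-equivalent to an acyclic quiver \cite{BBH}.
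\end{ex}

\begin{ex}\label{ex:dP}
Take gauge nodes $1,2$ and a frozen node $f$, all of rank one. Take three arrows $a_i:1\to f$, three arrows $b_i:f\to2$ and two arrows $c_j:2\to1$. Let $W=c_1\sum_ia_ib_i+c_2\sum_ii\,a_ib_i$ and $\theta_1>0>\theta_2$. Then $Z\subset\PP^2\times\PP^2$ is the del Pezzo surface of degree six. Its hyperplane classes satisfy $H_1^2=H_2^2=1$ and $H_1H_2=2$.

Suppose that $x_u\mapsto\pm\xi_uc_t(S_u)$ extends to a homomorphism to polynomials over the ordinary small quantum cohomology. To cover both conventions, we allow $S_2$ to be replaced by its dual. Evaluate the relation $x_1x_1'=x_f^3+x_2^2$ at $t=-H_1$, in the nonequivariant limit. This gives
\[
H_1*H_1*H_1=\pm q_1(H_1\pm H_2)*(H_1\pm H_2).
\]
The curves of degree $(1,0)$ are three $(-1)$-curves, so the left side has integral $3q_1$. The right side has integral $\pm6q_1$ or $\pm2q_1$. Hence \cite[Conjecture 1.2]{HZ} is false as stated.
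\end{ex}

\begin{ex}\label{ex:bad}
Take the quiver and the stability condition of Example \ref{ex:good}, but with $a=b=c=1$. Then $X=\PP^{N-1}\times\C$, where the coordinate $h$ on $\C$ is the trace of the $3$-cycle. For $W=h^2$, and also for the nondegenerate potential $W=h-h^2$, we have $Z\cong\PP^{N-1}$.

Mutating at $1$ and then at $2$ gives a cluster variable $x$ with $x_1x_2x=x_1+x_2+x_3$. Suppose that $x_1,x_2,x_3$ are sent to linear polynomials with leading coefficients $\pm\xi_i$, over any nonzero $\Q(\xi)$-algebra. Comparing degrees shows that $x$ cannot be sent to a polynomial. In this example $H_\nar=0$, so it also shows that Theorem \ref{thm:X} fails for the whole ring $QH_S^*(X)$.
\end{ex}

\section{Proof of the polynomiality of cluster variables}\label{sec:poly}
This section is purely algebraic, and we make no assumption on the vectors $b_v$. Let $\Bbbk=\Q(\xi)$. For the sake of induction, we allow the $\xi_u$ to be replaced by arbitrary nonzero subtraction-free expressions in $\Bbbk$.

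A \emph{letter} is a pair $\ell=(u,i)$ with $1\leq i\leq r_u$, and we write $|\ell|=u$. Let $D=\Bbbk[y_\ell]$ and $\fS=\prod_{v\text{ gauge}}\fS_{r_v}$. Put $A=D^\fS$ and $\Sym=\sum_{\sigma\in\fS}\sigma$. Define
\[
B_u(t)=\xi_u\prod_i(t-y_{u,i}),\qquad P_v=\prod_uB_u^{a_{vu}}+\prod_uB_u^{a_{uv}},\qquad\eta_v=\prod_uB_u^{b_{uv}}.
\]
A \emph{word} $w$ is a total order on all the letters, including the frozen ones. Set
\begin{equation}\label{eq:zeta}
\zeta_w=\prod_{\ell<\ell'}(y_{\ell'}-y_\ell)^{a_{|\ell||\ell'|}}\Big/\prod_{\substack{\ell<\ell'\\|\ell|=|\ell'|\text{ gauge}}}(y_{\ell'}-y_\ell).
\end{equation}
Call $w$ \emph{rotatable} if its first letter $\ell$ belongs to a gauge node $v$. In that case put $\eta_w=\eta_v(y_\ell)$, and let $w^+$ be the word obtained by moving $\ell$ to the end. Comparing the factors that contain $y_\ell$ gives
\begin{equation}\label{eq:rot}
(1+\eta_w)\zeta_w=\zeta_w-(-1)^{N_f(v)+r_v}\xi^{b_v}\zeta_{w^+}.
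\end{equation}
We therefore obtain ideals $\fR\subset\fJ$ of $A$ and an $A$-module $M$:
\[
\fJ=\sum_w\Sym(D\zeta_w),\qquad\fR=\sum_{w\text{ rotatable}}\Sym\big(D(1+\eta_w)\zeta_w\big),\qquad M=\fJ/\fR.
\]
The functions $\zeta_w$ are the shuffle kernels of Kontsevich and Soibelman \cite{KS}, and $\fJ$ is a framed component of the spherical shuffle algebra studied in \cite{GGL}.

\begin{thm}\label{thm:poly}
For every $x\in\mathscr A_\bQ$, the coefficients of the negative powers of $t$ in $x(B(t))\in A(\!(t^{-1})\!)$ annihilate $M$.
\end{thm}

We will show that $M$ is invariant under mutation. The idea that mutation replaces a factor of $P_v$ by the complementary factor comes from \cite{BPZ}. The point here is to do this without inverting any difference $y_\ell-y_{\ell'}$ in $M$.

\subsection{Eliminating one node}
Fix a gauge node $v$, and write $r=r_v$, $P=P_v$ and $n=\max(N_f(v),N_a(v))$. The coefficient $c$ of $t^n$ in $P$ is a subtraction-free element of $\Bbbk$, so $\deg P=n$.

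Let $D^\circ$ and $\fS^\circ$ be defined like $D$ and $\fS$, using only the letters not at $v$. Let $F$ be the fraction field of $D^\circ$. Up to and including Proposition \ref{prop:mut}, $w$ denotes a word in these letters, and $\zeta_w^\circ$ is given by \eqref{eq:zeta}. List the variables in the order $w$ as $y_1,\dots,y_m$. If $y_j$ belongs to the node $u$, put $\alpha_j=a_{uv}$ and $\beta_j=a_{vu}$, so that $\alpha_j\beta_j=0$. Define
\[
p_k(t)=\prod_{j\leq k}(t-y_j)^{\alpha_j}\prod_{j>k}(t-y_j)^{\beta_j},\qquad I_w=(p_0,\dots,p_m)\subset D^\circ[t].
\]
The polynomials $p_0$ and $p_m$ do not depend on $w$, and $P=c_+p_0+c_-p_m$ with $c_\pm\in\Bbbk^\times$.

\begin{lem}\label{lem:roots}
The roots $t_1,\dots,t_n\in\overline F$ of $P$ are distinct, and none is a root of $p_0p_m$.
\end{lem}
\begin{proof}
The second claim holds because $p_0$ and $p_m$ are coprime. If $n>0$, choose $j$ with $\alpha_j+\beta_j>0$, and extend $\partial/\partial y_j$ to $\overline F$. For a multiple root $t_0$, differentiating $P(t_0)=0$ gives $(\partial P/\partial y_j)(t_0)=0$. But $\partial P/\partial y_j$ is a nonzero constant multiple of $p_0/(t-y_j)$ or of $p_m/(t-y_j)$.
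\end{proof}

Let $\epsilon$ send $g\in F[y_{v,1},\dots,y_{v,r}]^{\fS_r}$ to the function $J\mapsto g(t_J)$ on the $r$-element subsets $J\subset\{1,\dots,n\}$. Let $\Gamma$ be its image, a finite-dimensional $F$-algebra. Write $\Delta$ for the Vandermonde determinant, and identify the source of $\epsilon$ with $\bigwedge^rF[t]$ by
\[
g_1\wedge\dots\wedge g_r\longmapsto\det\big(g_i(y_{v,j})\big)/\Delta(y_v).
\]
Let $\pi:F[t]\to F[t]$ take the remainder modulo $P$. By Lemma \ref{lem:roots}, $\ker\epsilon=\ker\bigwedge^r\pi$. In particular $\fS^\circ$ acts on $\Gamma$. Write $\bigwedge^rI_w$ for the $D^\circ$-span of the wedges of elements of $I_w$, and put $N_w=\epsilon(\bigwedge^rI_w)$.

\begin{lem}\label{lem:elim}
The map $\epsilon$ induces an isomorphism of $A$-modules
\[
M\cong\Big(\sum_w\zeta^\circ_wN_w\Big)^{\fS^\circ}\Big/\Big(\sum_{w\text{ rotatable}}(1+\eta_w)\zeta_w^\circ N_w\Big)^{\fS^\circ}.
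\]
In particular $M=0$ if $n<r$.
\end{lem}
\begin{proof}
Note that $\eta_w$ makes sense in $\Gamma$. Indeed, if it involves $B_v(y_1)$, then $y_1$ is a root of $p_0p_m$, so $B_v(y_1)$ is invertible by Lemma \ref{lem:roots}.

A word in all the letters is obtained from some $w$ by inserting the letters at $v$. If $(v,i)$ is inserted after $k_i$ letters of $w$, the resulting kernel is $\pm\zeta_w^\circ\prod_ip_{k_i}(y_{v,i})/\Delta(y_v)$. Symmetrizing first over $\fS_r$, we find $\fJ=(\fJ^\circ)^{\fS^\circ}$ and $\fR=(\fR_1+\fR_2)^{\fS^\circ}$, where
\begin{gather*}
\fJ^\circ=\sum_w\zeta_w^\circ\,{\textstyle\bigwedge^r}I_w,\qquad
\fR_1=\sum_w\zeta_w^\circ\;PD^\circ[t]\wedge{\textstyle\bigwedge^{r-1}}I_w,\\
\fR_2=\sum_{w\text{ rotatable}}(1+\eta_w)\zeta_w^\circ\,{\textstyle\bigwedge^r}(p_1,\dots,p_m).
\end{gather*}
Here $\fR_1$ comes from the words that begin with a letter at $v$.

For $g\in I_w$ we have $g-\pi(g)\in PD^\circ[t]\subset I_w$. Hence $h-(\bigwedge^r\pi)(h)\in\fR_1$ for every $h\in\fJ^\circ$. It follows that $\fJ^\circ\cap\ker\epsilon=\fR_1$. Also $p_0$ is a constant multiple of $p_m$ modulo $P$, so $\epsilon(\bigwedge^r(p_1,\dots,p_m))=N_w$. Taking $\fS^\circ$-invariants is exact, and the lemma follows.
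\end{proof}

\subsection{Duality of lattices}
Assume $n\geq r$. Consider the mutated quiver with $r'_v=n-r$ and $\xi_v'=c/\xi_v$, the other data being unchanged. We mark its objects by primes. The exponents $\alpha_j$ and $\beta_j$ are interchanged, so $P'=P$ and $p_k'=p_0p_m/p_k$.

Identify functions of $J$ with functions of its complement $J^c$. Then
\begin{equation}\label{eq:BB}
B_v(t)B_v'(t)=P(t).
\end{equation}
Each factor is obtained from the other by division. Thus $\Gamma'=\Gamma$, compatibly with the actions of $\fS^\circ$. Put
\[
\delta_w=\prod_{j<k}(y_k-y_j)^{\alpha_j\beta_k},\qquad\Theta_0(J)=\prod_{j\notin J}p_0(t_j).
\]
Up to a constant, $\Theta_0$ is the resultant of $B_v'$ and $p_0$. It is an $\fS^\circ$-invariant unit of $\Gamma$, independent of $w$.

\begin{lem}\label{lem:dual}
We have $N_w'=\delta_w^{-1}\Theta_0N_w$.
\end{lem}
\begin{proof}
The case $n=0$ is trivial, so let $n>0$. Write $\doteq$ for equality up to a factor in $\Bbbk^\times$. Consider the submodules $L=I_w/(P)$ and $L'=I_w'/(P)$ of $D^\circ[t]/(P)\cong(D^\circ)^n$.

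\emph{Step 1: $L$ and $L'$ are free of rank $n$ over $D^\circ$.} The generators $p_1,\dots,p_m$ of $L$ over $D^\circ[t]$ satisfy
\[
(t-y_k)^{\beta_k}p_k=(t-y_k)^{\alpha_k}p_{k-1}\quad(1\le k\le m),\qquad\text{where }p_0=-(c_-/c_+)p_m.
\]
The $m\times m$ matrix of these relations has determinant $P/c_+$, whose leading coefficient is a unit. So the matrix remains injective over every residue field of $D^\circ$, with cokernel of dimension $n$. Its cokernel is therefore finite and flat of rank $n$ over $D^\circ$, and is free by the Quillen--Suslin theorem. This cokernel surjects onto $L$, which has rank $n$ because $p_0$ is invertible in $F[t]/(P)$. The surjection is thus an isomorphism. The same argument applies to $L'$.

\emph{Step 2: the inclusion $L\subset D^\circ[t]/(P)$ has determinant $\doteq\delta_w$.} The order of the determinant at a prime of height one is the length of $D^\circ[t]/I_w$ at that prime. This module is supported where $p_0=p_m=0$, that is, on the loci $t=y_j=y_k$ with $\alpha_j,\beta_k>0$. Consider the generic point of such a locus. If $k<j$, then $p_k$ is a unit there. If $j<k$, then $I_w$ becomes $((t-y_j)^{\alpha_j},(t-y_k)^{\beta_k})$, which has colength $\alpha_j\beta_k$. This proves the claim.

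In the same way $L'$ has determinant $\doteq\delta_w'=\prod_{j<k}(y_k-y_j)^{\beta_j\alpha_k}$. Note that
\begin{equation}\label{eq:dd}
\delta_w\delta_w'\doteq\Res(p_0,p_m)\doteq\prod_jp_0(t_j).
\end{equation}

\emph{Step 3: $L$ and $L'$ are dual.} Write $\dot P=dP/dt$, and define
\[
\langle g,g'\rangle=\sum_j\frac{g(t_j)g'(t_j)}{p_0(t_j)\dot P(t_j)}.
\]
The product $p_kp_l'$ is divisible by $p_0$ if $k\leq l$, and by $p_m$ if $k\geq l$. Moreover $p_m/p_0$ equals $-c_+/c_-$ at every $t_j$, and $\sum_jh(t_j)/\dot P(t_j)\in D^\circ$ for all $h\in D^\circ[t]$. Hence $\langle L,L'\rangle\subset D^\circ$.

Choose bases $g_i$ of $L$ and $g_i'$ of $L'$, and form the matrices $\mathsf G=(g_i(t_j))$ and $\mathsf G'=(g_i'(t_j))$. By Step 2, $\det\mathsf G\doteq\delta_w\Delta(t)$ and $\det\mathsf G'\doteq\delta'_w\Delta(t)$, where $\Delta(t)=\Delta(t_1,\dots,t_n)$. Since $\prod_j\dot P(t_j)\doteq\Delta(t)^2$, equation \eqref{eq:dd} shows that the Gram matrix has determinant in $\Bbbk^\times$. So we may choose the two bases to be dual.

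\emph{Step 4: complementary minors.} Now $(\mathsf G')^{T}=\operatorname{diag}\big(p_0(t_j)\dot P(t_j)\big)\,\mathsf G^{-1}$. For subsets $K,J$ of size $r$, Jacobi's formula for the minors of an inverse gives
\[
\det\mathsf G'_{K^c,J^c}=\pm\frac{\det\mathsf G_{K,J}}{\det\mathsf G}\;\Theta_0(J)\prod_{j\notin J}\dot P(t_j).
\]
The last product is $\doteq\Delta(t)\Delta(t_{J^c})/\Delta(t_J)$. Therefore
\[
\frac{\det\mathsf G'_{K^c,J^c}}{\Delta(t_{J^c})}\doteq\frac{\Theta_0(J)}{\delta_w}\cdot\frac{\det\mathsf G_{K,J}}{\Delta(t_J)}.
\]
Both sides are independent of the numbering of the roots. We may thus compute with $J=\{1,\dots,r\}$, which shows that the implied constant does not depend on $J$. As $K$ varies, the functions $J\mapsto\det\mathsf G_{K,J}/\Delta(t_J)$ span $N_w$ over $D^\circ$, and the left sides span $N_w'$.
\end{proof}

\subsection{Behavior of the module under quiver mutations}
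\begin{prop}\label{prop:mut}
If $n\geq r$, there is an isomorphism $M\cong M'$ under which $A$ and $A'$ have the same image in $\operatorname{End}_\Bbbk M$. Over this image, $B_u'=B_u$ for $u\neq v$, and $B_vB_v'=P_v$.
\end{prop}
\begin{proof}
For $u,u'\neq v$, put $c_{uu'}=a_{uu'}+a_{uv}a_{vu'}-a'_{uu'}$. This is the number of cancelled $2$-cycles, so it is symmetric and $c_{uu}=0$. Fix an order on the nodes, and put
\[
\Theta_1=\prod_{u<u'}\prod_{i,j}(y_{u,i}-y_{u',j})^{c_{uu'}}.
\]
Then $\zeta_w^{\circ\prime}=\pm\zeta_w^\circ\delta_w/\Theta_1$. By Lemma \ref{lem:dual},
\[
\zeta_w^{\circ\prime}N_w'=\Theta\,\zeta_w^\circ N_w,\qquad\Theta=\Theta_0/\Theta_1.
\]
The unit $\Theta\in\Gamma$ is $\fS^\circ$-invariant and does not depend on $w$.

Next we show that $\eta_w'=\eta_w$ in $\Gamma$ for each rotatable $w$. Let the first variable $y_1$ belong to the node $u$. There is nothing to prove if $b_{vu}=0$. Suppose $b_{vu}=\beta>0$. Then $p_0(y_1)=0$, so \eqref{eq:BB} gives $B_vB_v'=\prod_{u'}B_{u'}^{a_{u'v}}$ at $t=y_1$. At this point
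\[
\eta_u'=(B_v')^{-\beta}\prod_{u'\ne v}B_{u'}^{b_{u'u}+\beta a_{u'v}}=B_v^{\beta}\prod_{u'\neq v}B_{u'}^{b_{u'u}}=\eta_u.
\]
The case $b_{vu}<0$ follows by interchanging the two quivers.

By Lemma \ref{lem:elim}, multiplication by $\Theta$ now gives an isomorphism $M\cong M'$. Both $A$ and $A'$ act through the commutative ring $\Gamma$, so the remaining claims follow from \eqref{eq:BB}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Let $\overline A$ be the image of $A$ in $\operatorname{End}_\Bbbk M$. We must show that every cluster variable $x$ has image in $\overline A[t]\subset\overline A(\!(t^{-1})\!)$. We use induction on the number of mutations needed to reach $x$, for all data $(\bQ,\mathbf r,\xi)$ at once. The claim is clear for the initial variables.

Let the first mutation be at $v$. If $n<r_v$, then $M=0$ and there is nothing to prove. Otherwise apply Proposition \ref{prop:mut}. The substitution $x_u\mapsto B_u$ sends $x_v'$ to the unit $B_v'$ of $\overline A(\!(t^{-1})\!)$. So the Laurent expansions of $x$ in the two clusters have the same image. This image is a polynomial by the induction hypothesis for the mutated data.
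\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:res}]
After a finite free extension of $R$, we may assume that all $B_u$ split into linear factors. We then have a homomorphism $A\to R$.

We claim that it kills $\fR$. A generator of $\fR$ has the form $\Sym(gP_v(y_\ell)/\Delta)$, where $g\in D$, $|\ell|=v$, and $\Delta$ is the product of the Vandermonde determinants of the gauge nodes. Since $B_v(y_\ell)=0$, we may replace $P_v$ by its remainder modulo $B_v$. So the generator is an $A$-linear combination of the coefficients of that remainder, and these vanish in $R$.

Choose a word in which the letters of each node are consecutive, and in which the head of each arrow outside $C$ precedes its tail. The numerator of its kernel divides the product of resultants in the statement. So this product lies in $\fJ$, and Theorem \ref{thm:poly} applies.
\end{proof}

\section{Proof of the cluster algebra conjecture}\label{sec:proof}
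We identify $A$ with $H^*_{G\times S}(pt)\otimes\Bbbk$, and write $e(U)$ for the product of the weights of a representation $U$. Constructions are made with rational coefficients and extended $\Bbbk$-linearly. The link between $M$ and quantum cohomology is the following theorem.

\begin{thm}\label{thm:kappa}
For $T=X$ and for $T=Z$, there is a $\Bbbk$-linear map $\kappa:\fJ\to QH_S^*(T)$ that vanishes on $\fR$ and has the following properties.
\begin{enumerate}
\item If $T=X$, then $\kappa(g)=\widehat g$ for $g\in\fJ$, and this class lies in $(H_\nar)_\Lambda$.
\item If $T=Z$, then $e(E)\in\fJ$, and $\kappa(g\,e(E))=\widehat g$ for all $g\in A$.
\end{enumerate}
\end{thm}

The relations $\fR$ will come from Hecke modifications. For a related derivation of Bethe equations from Coulomb branch operators, see \cite{Zz}. A different comparison between quasimaps to $Z$ and to $E^\vee$ without convexity is given in \cite{HS}.

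\subsection{Classes attached to words}
Identify the letters with the standard basis of $\bigoplus_u\C^{r_u}$. A word $w$ defines a complete flag, whose $k$-th step is spanned by the first $k$ letters. Let $U$ be one of $V,V_0,E,E^\vee$ or $\fg=\operatorname{Lie}G$, and let $U^w\subset U$ consist of the maps that preserve the flag. The weights of $U/U^w$ are the weights $y_{\ell'}-y_\ell$ of $U$ with $\ell<\ell'$. Let $G^w$ be the Borel subgroup with Lie algebra $\fg^w$.

There are no loops, so $(E^\vee)^w=(E^w)^\perp$. Putting $\varepsilon_w=(-1)^{\dim E^w}$, we obtain
\begin{equation}\label{eq:euler}
\zeta_w=\frac{e(V/V^w)}{e(\fg/\fg^w)}=\varepsilon_w\,e(E)\,\frac{e(V_0/V_0^w)}{e(E/E^w)\,e(\fg/\fg^w)}.
\end{equation}

The smooth variety $X^w=(V^w\cap V^s)/G^w$ is proper over $X$. By the Hilbert--Mumford criterion, the images of the $X^w$ cover exactly $X^\nil$. By \eqref{eq:euler}, the pushforward of $f\in D$ from $X^w$ is $\Sym(f\zeta_w)|_X$. Consequently
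\begin{equation}\label{eq:nar}
H_\nar\otimes\Bbbk=\fJ|_X.
\end{equation}
Indeed, $H_S^*(X)$ is pure by Kirwan surjectivity, a proper surjection is onto on the lowest weight part of Borel--Moore homology, and the lowest weight part of $H^*_S(X^w)$ is generated by the $y_\ell$; see \cite[\S8.2]{De}.

Now suppose that there is a geometric cut. The variety $Y^w=(V_0^w\cap V^s)/G^w$ is proper over $Y$. Since $s$ is a combination of paths, it restricts to a section of $E^w$ on $Y^w$. Let $Z^w$ be its zero locus, and let $[Z^w]^\vir$ be the localized Euler class. Define $\rho(w,f)\in H_S^*(Z)$ to be the pushforward of $\varepsilon_wf\cap[Z^w]^\vir$.

\begin{lem}\label{lem:classical}
If $\sum_w\Sym(f_w\zeta_w)=0$, then $\sum_w\rho(w,f_w)=0$.
\end{lem}
\begin{proof}
Let $\gamma\in H^*_{S,X^\nil}(X)$ be the sum of the pushforwards of the $f_w$ from the $X^w$. By assumption, its image in $H_S^*(X)$ is zero.

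We use the vanishing cycle functor in the form $\varphi_W=(R\Gamma_{\{\operatorname{Re}W\geq0\}}(-))|_{W=0}$. It preserves perversity and commutes with proper pushforward \cite{KaS}. The complex $\varphi_W\Q_X$ is supported on $Z$. Since $W=0$ on $X^\nil$, the class $\gamma$ has an image $\overline\gamma\in H_S^*(Z,\varphi_W\Q_X)$.

\emph{Step 1: $\overline\gamma$ determines $\sum_w\rho(w,f_w)$.} Choose a Hermitian metric on $E$ over $Y$, invariant under the compact torus of $S$. Let $\sigma:Y\to E^\vee\subset X$ be minus the metric dual of $s$. Then $W\circ\sigma=-|s|^2$, so $\sigma^{-1}\{\operatorname{Re}W\geq0\}=Z$. Pullback gives an $H_S^*(pt)$-linear map
\[
\sigma^*:H_S^*(Z,\varphi_W\Q_X)\to H^*_{S,Z}(Y)\cong H_S^{*-2\dim E}(Z).
\]
Over the open set $E^\vee\subset X$, the variety $X^w$ is the subbundle $(E^w)^\perp$ of $E^\vee|_{Y^w}$. The pullback of its Thom class by $\sigma$ is the Euler class of $(E^w)^\vee$, localized by minus the metric dual of $s$. Conjugation changes the orientation by $\varepsilon_w$, so this class is $\varepsilon_w[Z^w]^\vir$. Pushing forward along $Y^w\to Y$ gives $\sigma^*\overline\gamma=\sum_w\rho(w,f_w)$.

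\emph{Step 2: reduction to the fixed locus.} Since $H_S^*(Z)$ is free, we may multiply $\gamma$ by a nonzero element of $H_S^*(pt)$. Let $p:X^S\to V\git G$ be the natural proper map. A $G$-invariant function of nonzero $S$-weight vanishes on $X^S$, so $X^S\cap X^\nil=p^{-1}(0)$. By the localization theorem, we may assume that $\gamma$ is the Gysin image of a class
\[
\gamma'\in H^*_{p^{-1}(0)}(X^S)\otimes H_S^*(pt).
\]
The Gysin map $H_S^*(X^S)\to H_S^*(X)$ is injective, so $\gamma'$ maps to zero in $H_S^*(X^S)$. By functoriality of $\varphi_W$, it suffices to show that $\gamma'$ maps to zero in the vanishing cohomology of $X^S$.

\emph{Step 3: the decomposition theorem.} By \cite{BBD}, $Rp_*\Q$ is a direct sum of shifts of simple perverse sheaves $\mathcal P$. Let $i$ be the inclusion of $0$ in $V\git G$. Then $\gamma'$ has one component in each $H^*(i^!\mathcal P)\otimes H_S^*(pt)$.

If $\mathcal P$ is supported at $0$, then $H^*(i^!\mathcal P)\to H^*(\mathcal P)$ is an isomorphism. So this component of $\gamma'$ is zero.

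Otherwise $H^k(i^!\mathcal P)=0$ for $k\leq0$, because $\mathcal P$ is simple. The critical locus of $W$ on $X^S$ is $Z^S$, and it lies in $p^{-1}(0)$ because $Y\subset X^\nil$. Thus $\varphi_W\mathcal P$ is a perverse sheaf supported at $0$, and it is concentrated in degree zero. The map $H^*(i^!\mathcal P)\to H^*(\varphi_W\mathcal P)$ therefore vanishes.
\end{proof}

\subsection{Flagged quasimaps}
Let $QM_d^w$ parametrize a point of $QM_d$ together with complete flags in the fibers $S_v|_0$ at the gauge nodes. The word $w$ merges these flags and the frozen coordinates into a flag $F_\bullet$ of $\bigoplus_uS_u|_0$. We require all the arrows to preserve $F_\bullet$. The first Chern classes of its graded pieces are denoted by $y_\ell$.

For each $U$, let $\mathcal U^w\subset\mathcal U$ be the locally free sheaf of sections whose value at $0$ preserves $F_\bullet$. Composition of arrows defines $s:\mathcal V_0^w\to\mathcal E^w$. The space $QM_d^w$ is the stable part of the zero locus of the induced map on derived spaces of sections. Relative to the smooth stack of curves with flagged bundles, its tangent complex is $R\pi_*[\mathcal V_0^w\to\mathcal E^w]$. As before, this has amplitude $[0,1]$. For $f\in D$ put
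\[
\kappa(w,f)=\varepsilon_w\sum_dq^d\ev_*\big(f\cap[QM_d^w]^\vir\big).
\]

\begin{lem}\label{lem:hecke}
If $w$ begins with a letter at the gauge node $v$, then $\kappa(w,f)=(-1)^{N_C(v)}q_v\,\kappa(w^+,f)$.
\end{lem}
\begin{proof}
Let $\mathcal S=\bigoplus_uS_u$, of rank $N$. Let $\mathcal S_k$ be the sheaf of sections with at most a simple pole at $0$ and with polar part in $F_k$. Extend this chain periodically by $\mathcal S_{k+N}=\mathcal S_k([0])$. A map preserves the flag at $0$ exactly when it preserves the chain.

Shift the index of the chain by one. This replaces $\mathcal S$ by $\mathcal S_1$ and $w$ by $w^+$. It raises $\deg S_v$ by one and leaves the other bundles unchanged. The operation is invertible. It changes neither the sheaves $\mathcal U^w$ nor the quasimap away from $0$, and it changes the graded pieces only by the constant line $T_0\PP^1$. So it gives an isomorphism $QM_d^w\cong QM_{d-e_v}^{w^+}$ that preserves the virtual class, the evaluation map and the $y_\ell$.

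Finally, $E$ has $N_C(v)$ weights that involve the moved letter, and each lies in exactly one of $E^w$ and $E^{w^+}$. Hence $\varepsilon_w\varepsilon_{w^+}=(-1)^{N_C(v)}$.
\end{proof}

\subsection{Localization}
\begin{lem}\label{lem:factor}
Let $T=Z$. If $\sum_w\Sym(f_w\zeta_w)=0$, then $\sum_w\kappa(w,f_w)=0$.
\end{lem}
\begin{proof}
Let $\C^*$ rotate $\PP^1$, with weight $z$ on $T_0\PP^1$. Since $\ev$ is proper, $\kappa(w,f)$ is the value at $z=0$ of its $\C^*$-equivariant version. We compute the latter by virtual localization \cite{GP}.

A fixed point consists of a fixed flagged quasimap on $\PP^1$ that is stable at $\infty$, glued to a possibly empty chain. The flags do not affect the chain or the smoothing of its node. So, as in \cite[\S2.2]{ZZ}, the equivariant version equals $\Psi(I(w,f))$. Here $I(w,f)$ is the contribution of the fixed loci without a chain, and $\Psi$ is a linear operator independent of $w$ and $f$. It suffices to show that $\sum_wI(w,f_w)=0$.

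An equivariant flagged bundle on $\PP^1$ with trivial action at $\infty$ splits as $\bigoplus_\ell\mathcal O(-d_\ell[0])$, compatibly with the flag. Here $\mathbf d=(d_\ell)$ is an integer vector that vanishes on frozen letters. Let $w(\mathbf d)$ order the letters by increasing $d_\ell$, with ties broken by $w$.

For a weight $\lambda=y_{\ell'}-y_\ell$ of $U$, put $\lambda_{\mathbf d}=d_\ell-d_{\ell'}$. The corresponding summand of $\mathcal U^w$ is $\mathcal O((\lambda_{\mathbf d}-1)[0])$ if $\ell<\ell'$ in $w$, and $\mathcal O(\lambda_{\mathbf d}[0])$ otherwise. The invariant part of $R\Gamma(\mathcal O(k[0]))$ is $\C$ in degree zero for $k\geq0$, and is zero for $k<0$. Hence the invariant part of $R\Gamma(\mathcal U^w)$ is $U^{w(\mathbf d)}$. Applying this to $\fg$, $V_0$ and $E$ shows that the fixed locus of type $\mathbf d$ is $Z^{w(\mathbf d)}$, with its virtual class. On it, $y_\ell$ restricts to $y_\ell-d_\ell z$.

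Let $m_{\mathbf d}(U)$ be the Euler class of the moving part of $R\Gamma(\mathcal U)$. It is a product of factors $(\lambda+kz)^{\pm1}$ with $k\ne0$, and it does not depend on $w$. The quotient $\mathcal U/\mathcal U^w$ is $U/U^w$ at the point $0$. So the moving part of $R\Gamma(\mathcal U^w)$ has Euler class
\[
\frac{m_{\mathbf d}(U)}{\prod_{\lambda\in U/U^w,\ \lambda_{\mathbf d}\neq0}(\lambda+\lambda_{\mathbf d}z)}
=\frac{m_{\mathbf d}(U)}{\prod_{\lambda\in U,\ \lambda_{\mathbf d}<0}\lambda}\cdot\frac{e(U/U^{w(\mathbf d)})(y)}{e(U/U^w)(y-\mathbf dz)}.
\]
The virtual normal bundle is the moving part for $V_0-E-\fg$. Therefore the type $\mathbf d$ contributes $\rho(w(\mathbf d),f_{w,\mathbf d})$ to the coefficient of the appropriate $q^d$ in $I(w,f_w)$, for some $f_{w,\mathbf d}\in D(\!(z^{-1})\!)$. By \eqref{eq:euler} and the last display,
\[
f_{w,\mathbf d}\,\zeta_{w(\mathbf d)}=J_{\mathbf d}\cdot(f_w\zeta_w)(y-\mathbf dz).
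\]
Here $J_{\mathbf d}$ is a rational function of $y$ and $z$ that does not depend on $w$, and $\sigma(J_{\mathbf d})=J_{\sigma\mathbf d}$ for $\sigma\in\fS$.

For each $\fS$-orbit $O$ of vectors $\mathbf d$, it follows that
\[
\sum_{\mathbf d\in O}\sum_w\Sym\big(f_{w,\mathbf d}\,\zeta_{w(\mathbf d)}\big)=\sum_{\mathbf d\in O}J_{\mathbf d}\cdot\Big(\sum_w\Sym(f_w\zeta_w)\Big)(y-\mathbf dz)=0.
\]
By Lemma \ref{lem:classical}, applied to each power of $z$, the total contribution of $O$ vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kappa}]
We define $\kappa\big(\sum_w\Sym(f_w\zeta_w)\big)=\sum_w\kappa(w,f_w)$.

Let $T=X$. Then $QM_d^w$ is the derived zero locus of a section of $V/V^w$ on the flag bundle over $QM_d$. By \eqref{eq:euler}, $\kappa(w,f)$ is the quantum tautological class of $\Sym(f\zeta_w)$. In particular $\kappa$ is well defined. A $G$-invariant function is constant along a quasimap, so $\ev$ maps $QM_d^w$ into $X^\nil$. This proves (1).

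Let $T=Z$. Then $\kappa$ is well defined by Lemma \ref{lem:factor}. Choose a word $w$ in which the letters of each node are consecutive, and in which the head of each arrow outside $C$ precedes its tail. Then $V_0^w=V_0$. Also $E^w=E$, because the arrows of $C$ are opposite to paths in $\bQ\setminus C$. So $QM_d^w$ is the flag bundle over $QM_d$, with the pulled back virtual class. For $g\in A$ take $f=\varepsilon_w\,g\,e(\fg/\fg^w)/|\fS|$. Then $\Sym(f\zeta_w)=g\,e(E)$ and $\kappa(w,f)=\widehat g$. This proves (2).

In both cases $\kappa(\fR)=0$ by \eqref{eq:rot}, \eqref{eq:q} and Lemma \ref{lem:hecke}.
\end{proof}

\subsection{Proof of Theorems \ref{thm:Z} and \ref{thm:X}}
For a Laurent polynomial $x$ in the initial cluster, put
\[
\psi(x)=\widehat{x(B(t))}\in QH_S^*(T)(\!(t^{-1})\!).
\]
By \eqref{eq:mult}, this is a ring homomorphism with $\psi(x_u)=\xi_u\widehat c_t(S_u)$. If $x\neq0$, let $c\prod_ux_u^{m_u}$ be its unique term with the least $\nu(m)$. Then
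\begin{equation}\label{eq:lead}
\psi(x)=c\,\xi^m\Big(\prod_uc_t(S_u)^{m_u}+\text{terms of positive order}\Big).
\end{equation}
The product in \eqref{eq:lead} is a unit of $H_S^*(T)(\!(t^{-1})\!)$.

\begin{proof}[Proof of Theorem \ref{thm:Z}]
Let $x\in\mathscr A_\bQ$, and let $g\in A$ be the coefficient of a negative power of $t$ in $x(B(t))$. Since $e(E)\in\fJ$, Theorem \ref{thm:poly} gives $g\,e(E)\in\fR$. By Theorem \ref{thm:kappa},
\[
\widehat g=\kappa(g\,e(E))=0.
\]
Thus $\psi(x)$ is a polynomial. Injectivity follows from \eqref{eq:lead}. This proves (1).

For (2), we claim two things in every seed. The lowest term of each variable $\tilde x_u$ has coefficient one. Moreover, if $m(u)$ is its exponent, then the mutated stability condition is
\[
\tilde\theta_v=\nu\Big(\sum_u\tilde b_{uv}\,m(u)\Big).
\]
Both claims hold in the initial seed. Assume them in some seed, and mutate at $v$. The rule \eqref{eq:theta} preserves linear independence over $\Q$, so $\tilde\theta_v\neq0$. If $\tilde\theta_v>0$, the product over the outgoing arrows has the lower order in the exchange relation. So the lowest term of the new variable has coefficient one and exponent
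\[
m'(v)=\sum_u\tilde a_{vu}\,m(u)-m(v).
\]
Substituting this and the mutated matrix into the formula for $\tilde\theta$ gives $-\tilde\theta_v$ at $v$ and $\tilde\theta_u+\tilde a_{vu}\tilde\theta_v$ at $u\neq v$, as required. The case $\tilde\theta_v<0$ is the same, with incoming arrows.

Hence the classes $S_x$ obey the recursion \eqref{eq:theta}. Part (2) now follows from \eqref{eq:lead} and Lemma \ref{lem:reflect}. Part (3) is Proposition \ref{prop:GW}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:X}]
The classes $\widehat h$ with $h\in\fJ$ lie in $(H_\nar)_\Lambda$ by Theorem \ref{thm:kappa}. By \eqref{eq:nar} and successive approximation in the order, they span this space over $H_S^*(pt)_\Lambda$. In the same way, the classes $\widehat g$ with $g\in A$ span $QH_S^*(X)$. By \eqref{eq:mult}, $(H_\nar)_\Lambda$ is therefore an ideal, and $\overline{QH}{}_S^*(X)$ is the quotient of $QH_S^*(X)$ by its annihilator.

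Let $g$ be the coefficient of a negative power of $t$ in $x(B(t))$, where $x\in\mathscr A_\bQ$. For $h\in\fJ$ we have $gh\in\fR$, so
\[
\widehat g*\widehat h=\kappa(gh)=0.
\]
Hence $\psi(x)$ is a polynomial over $\overline{QH}{}_S^*(X)$. Finally, if $x\neq0$ and $0\neq\gamma\in H_\nar$, then \eqref{eq:lead} shows that $\psi(x)*\gamma\neq0$. This proves injectivity.
\end{proof}

\end{document}
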